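\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\ox}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[On $p$-adic solutions to arbitrary KZ equations]
{On $p$-adic solutions to arbitrary KZ equations, minimal slope crystals, and polynomial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $p$-adically bounded local solutions to the KZ equations for every simple Lie algebra, all finite-dimensional modules, and every odd prime $p$. For every rational $\kappa$ with $1/\kappa\in\Z_p$, the KZ connection is an overconvergent $F$-isocrystal, and its bounded solutions are spanned by the minimal slope parts of its subcrystals.

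If the connection is irreducible, its bounded solutions are exactly the limits of bounded sequences of polynomial solutions at integer values of $1/\kappa$. Moreover, the $p^s$-hypergeometric solutions either tend to zero or converge to the whole bundle of bounded solutions. This dichotomy also holds for almost all irrational $1/\kappa\in\Z_p$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov (KZ) equations are solved by hypergeometric integrals \cite{SV1}. In \cite{SV2,V1}, the integrals were replaced by coefficients of polynomials, which gave the $p^s$-hypergeometric solutions modulo $p^s$. In \cite{VZ,V2}, $p$-adic limits of these solutions were constructed in $\mathfrak{sl}_2$ examples with one integration variable.

In \cite{VV1}, the $p$-hypergeometric solutions were shown to give all solutions in characteristic $p$ in an example of this kind. In \cite{BMV}, this was shown to fail for integrals of higher dimension.

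In \cite{VV2}, Varchenko and Vologodsky studied solutions over $\Z_p$ of the KZ equations attached to hyperelliptic curves. At an ordinary point, they identified these solutions with the flat sections of a unit root crystal and expressed them through $p^s$-hypergeometric solutions. They proposed the project of doing the same for arbitrary KZ equations.

This paper carries out that project for all simple Lie algebras. In general there are no unit roots, and all $p^s$-hypergeometric solutions may vanish although solutions over $\Z_p$ exist. The unit root crystal must be replaced by crystals of minimal slope (Theorem \ref{local}). The $p^s$-hypergeometric solutions are complete unless they tend to zero (Theorem \ref{hyper}). Exact polynomial solutions at nearby integer parameters are complete in both cases (Theorem \ref{poly}). The last two statements concern irreducible connections.

\subsection{KZ equations}

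Let $\mathfrak g$ be a simple Lie algebra, with the invariant form for which short roots have square length $2$. Let $L_1,\dots,L_n$ be irreducible finite-dimensional modules with highest weights $\Lambda_1,\dots,\Lambda_n$. Fix simple roots $\gamma_1,\dots,\gamma_r$, $r\ge1$, with repetitions allowed. Let $\Sing$ be the space of singular vectors of weight $\sum\Lambda_i-\sum\gamma_\nu$ in $\bigotimes L_i$.

Let $\Om_{ij}$ be $(\Lambda_i,\Lambda_j)$ minus the Casimir tensor acting in the factors $i,j$. Consider the equations
\begin{equation}\label{KZ}
\nabla I:=dI-c\,\Om I=0,\qquad \Om=\sum_{i<j}\Om_{ij}\,d\log(z_i-z_j).
\end{equation}
For $c=-1/\kappa$ these are the KZ equations, up to a scalar gauge transformation. They live on the complement $S$ to the hypersurface $\Delta:=\prod_{i<j}(z_i-z_j)=0$.

The operators $\Om_{ij}$ have nonnegative integer eigenvalues and preserve the product of Kostant's lattices. They are self-adjoint for the positive definite Shapovalov form. Hence $\Sing$ is a direct sum of subspaces irreducible under the $\Om_{ij}$. Let $V$ be one of them, and let $V(c)$ be the connection \eqref{KZ} with values in $V$. Irreducible always means absolutely irreducible.

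Let $m_0$ be $\dim\Sing$ times the sum of the largest eigenvalues of the $\Om_{ij}$, $i<j$. Call $c$ \emph{resonant} if $mc\in\Z$ for some $1\le m\le m_0$. For nonresonant $c$ the connection $V(c)$ is irreducible, see Lemma \ref{irr}.

Throughout, $p$ is an odd prime and $c\in\Z_p$. Fix a finite extension $K/\Q_p$ over which all the summands are defined, with ring of integers $O$ and uniformizer $\pi$. Fix an $\Om_{ij}$-stable $O$-lattice $V^\circ\subset V$.

\subsection{Solutions modulo $p^s$}

Put
\[
F=\prod_{\nu,i}(t_\nu-z_i)^{(\gamma_\nu,\Lambda_i)}\prod_{\nu<\nu'}(t_\nu-t_{\nu'})^{-(\gamma_\nu,\gamma_{\nu'})}.
\]
Let $W(t,z)$ be the weight function of \cite{SV1}, projected to $V$. By \cite{SV1}, see also \cite[Sections 2, 4]{SV2}, there are identities
\begin{equation}\label{SV}
\nabla_{\der/\der z_i}(F^cW)=\sum_\nu\frac{\der}{\der t_\nu}(F^cU_{i\nu}).
\end{equation}
Here $W$ and $U_{i\nu}$ are linear combinations of inverses of products of distinct forms $t_\nu-z_j$, $t_\nu-t_{\nu'}$. After a rescaling, their coefficients lie in $V^\circ$.

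Define the master polynomial $\Phi_s$ by replacing each exponent of $F^c$ with the integer in $[1,p^s]$ congruent to it modulo $p^s$. For $\ell\in\Z_{>0}^r$, let $Q^{s,\ell}(z)$ be the coefficient of $\prod_\nu t_\nu^{\ell_\nu p^s-1}$ in $\Phi_sW$. Identity \eqref{SV} holds modulo $p^s$ with $\Phi_s$ in place of $F^c$. Therefore $\nabla Q^{s,\ell}\equiv0\pmod{p^s}$. These are the \emph{$p^s$-hypergeometric solutions}.

\subsection{Rings and points}

We write $\|\cdot\|$ for the Gauss norm, and $E$ for the completion of $K(z)$. Put
\begin{align*}
\mc P_m&=\Delta^{-m}\{h\in O[z]:\ \deg h\le m(\deg\Delta+1)\},\\
\mc L(\alpha,\beta)&=\Big\{\sum_{k\ge0}\pi^kf_k:\ f_k\in\mc P_{\alpha+\beta k}\Big\},\qquad\alpha\ge0,\ \beta\ge1 .
\end{align*}
Each $\mc L(\alpha,\beta)$ is a \emph{compact} subset of $E$. The ring of overconvergent functions on $S$ is $R^\dagger=\bigcup\mc L(\alpha,\beta)[1/p]$. Define $R^\dagger\langle y\rangle$ in the same way, with $O$ replaced by the ring $O\langle y\rangle$ of restricted power series.

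A \emph{point} is a tuple $a\in O_L^n$ with $|\Delta(a)|=1$, where $L$ is a complete discretely valued extension of $K$. Put $R_a=O_L[[z-a]][1/p]$. Its completed fraction field $E_a$ contains $E$ isometrically. A formal solution at $a$ is \emph{bounded} if it lies in $V\ox R_a$. Thus the bounded solutions are the multiples of the solutions over $O_L$.

Let $\si$ be the substitution $z_i\mapsto z_i^p$, identical on constants. It acts on $R^\dagger$ and $E$, and maps $R_{a^p}$ to $R_a$.

\subsection{$F$-crystal}

\begin{thm}\label{frob}
${}$
\begin{enumerate}
\item[(i)] There is a matrix $A^0\in\End V\ox R^\dagger\langle y\rangle$ which, for every $y\in\Z_p$, is an isomorphism $\si^*V(y)\to V(py)$ of connections over $R^\dagger$.
\item[(ii)] If $c$ is rational, then for some $f\ge1$ there is an isomorphism $\Psi:\si^{f*}V(c)\to V(c)$ over $R^\dagger$.
\end{enumerate}
\end{thm}

Theorem \ref{frob} is proved in Section \ref{s2}. Part (i) is an instance of Dwork's Boyarsky principle \cite{Dw}, according to which Frobenius is analytic in the exponents. For rational $c$, a Frobenius structure is to be expected from the motivic constructions of \cite{Lo,BFM}. We will need the dependence on $c$.

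\subsection{Local flat sections}

Let $c$ be rational. Replace $f$ by a multiple so that $\mathbb F_{p^f}$ contains $O/\pi$. Put $\Psi_k=\Psi\,\si^f(\Psi)\cdots\si^{(k-1)f}(\Psi)$.

A \emph{subcrystal} is a $\nabla$-stable submodule $M\subset V\ox R^\dagger$ with $\Psi\si^f(M)\subset M$. Put
\[
\rho(M)=\lim_k\big\|\Psi_k|_{\si^{kf*}M}\big\|^{1/k}.
\]
This is the absolute value that corresponds to the minimal generic slope of $M$.

Let $a\in O^n$ be a point with $a^{p^f}=a$. After $K$ and $f$ are enlarged, every residue disc over a finite field contains such a point. Let $M_a^{\min}\subset M_a$ be the sum of the generalized eigenspaces of $\Psi(a)$ with eigenvalues of absolute value $\rho(M)$.

\begin{thm}\label{local}
Let $c\in\Q\cap\Z_p$, resonant or not. A formal solution $I$ at $a$ is bounded if and only if $I(a)\in\sum_MM_a^{\min}$, where $M$ runs over the subcrystals.

If $V(c)$ is irreducible, the dimension of the space of bounded solutions at $a$ is the multiplicity of the minimal generic slope in the Newton polygon at $a$.
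\end{thm}

Theorem \ref{local} is proved in Section \ref{s3}.

The equations of \cite{VV2} are the case $\mathfrak g=\mathfrak{sl}_2$, $\dim L_i=2$, $r=1$, $n=2g+1$, $c=-1/2$. There $V(c)$ is irreducible, so $\Psi$ is proportional to the crystalline Frobenius. Hence the module of integral solutions at $a$ has rank equal to the $p$-rank of the hyperelliptic curve, whether or not the curve is ordinary.

\subsection{The bundle of bounded solutions}

Write $c=\sum_{i\ge0}d_ip^i$ with $0\le d_i<p$. The \emph{tails} of $c$ are the numbers $\sum_{i\ge0}d_{i+j}p^i$. Call the pair $(V,c)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(a)] $c$ is rational and $V(c)$ is irreducible;
\item[(b)] $c$ is irrational and a subsequence of its tails converges to a nonresonant rational number.
\end{enumerate}
Condition (a) holds for all rational $c$ with denominator greater than $m_0$. Condition (b) holds for Haar-almost all $c\in\Z_p$.

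An \emph{approximate solution} at $a$ is a sequence $X_s\in V\ox R_a$ with $\|X_s\|=1$ and $\|\nabla X_s\|\to0$. For example, any sequence of solutions modulo $p^s$ that are nonzero modulo $\pi$ is an approximate solution.

\begin{thm}\label{bundle}
Let $(V,c)$ be admissible. There is a nonzero $E$-subspace $\mc B\subset V\ox E$ with the following properties.
\begin{enumerate}
\item[(i)] For every approximate solution $(X_s)$ at any point, and every covector $u\in V^*\ox E$, we have $uX_s\to0$ if and only if $u\mc B=0$.
\item[(ii)] $\mc B$ is $\nabla$-stable and has no nonzero proper subconnection over $E$.
\item[(iii)] Every bounded solution at any point is a section of $\mc B$. The space of such solutions has dimension at most $h:=\dim\mc B$. Equality holds if the coordinates of $a$ are algebraically independent modulo $p$.
\item[(iv)] If $c$ is rational, then $\mc B$ is the minimal slope part of $V(c)\ox E$.
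\end{enumerate}
\end{thm}

Theorem \ref{bundle} is proved in Section \ref{s4}. It says that all approximate solutions converge to one and the same bundle, and that none of them converges to a smaller one.

\subsection{Bounded solutions and $p^s$-hypergeometric sections}

Let $\mc W_s$ be the $O_E$-module generated by $p^sV^\circ$ and the vectors $p^{s-k}Q^{k,\ell}$, $1\le k\le s$.

\begin{thm}\label{hyper}
Let $(V,c)$ be admissible. Suppose that $\max_\ell\|Q^{s,\ell}\|$ does not tend to $0$ as $s\to\infty$.
\begin{enumerate}
\item[(i)] The modules $\mc W_s$ decrease, and their intersection is a lattice in $\mc B$.
\item[(ii)] There is $e\ge0$ with the following property. For every $m$ there are hypergeometric solutions $Q_i=Q^{s_i,\ell_i}$, $i=1,\dots,h$, with $s_i\ge m$, and a polynomial $b_0$ with $\|b_0\|=1$, such that every solution $I\in V^\circ\ox O_L[[z-a]]$, at every point $a$, satisfies
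\[
p^e\,b_0\,I\equiv\sum_{i=1}^hb_i\,Q_i\pmod{p^m}
\]
for some $b_i\in O_L[[z-a]]$. Moreover, $db_i\equiv0\pmod{p^m}$ for $i=0,\dots,h$.
\end{enumerate}
\end{thm}

Theorem \ref{hyper} is proved in Section \ref{s5}. Its hypothesis is necessary for (i), and it can fail. For example, take $\mathfrak{sl}_2$, $\dim L_i=2$, $r=1$, an integer $\kappa>n$, and $p\equiv1\pmod\kappa$. Then all $Q^{s,\ell}$ vanish for degree reasons.

\subsection{Polynomial solutions}

The next theorem needs no nonvanishing hypothesis. Let $N_s\in[0,p^s)$ be the integer congruent to $c$ modulo $p^s$.

\begin{thm}\label{poly}
Let $c$ be rational and $V(c)$ irreducible. A formal solution $I$ of $V(c)$ at a point $a$ is bounded if and only if there are polynomial solutions $I_s\in V\ox L[z]$ of $V(N_s)$ such that $\sup_s\|I_s\|<\infty$ and $I_s\to I$ coefficientwise in $z-a$.
\end{thm}

Theorem \ref{poly} is proved in Section \ref{s6}.

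\begin{Rem}
For connections with a Frobenius structure, the relation between growth and slopes is the subject of conjectures of Dwork and Chiarellotto--Tsuzuki, proved by Ohkubo \cite{Oh}. Tsuzuki \cite{Ts} and D'Addezio \cite{DA} proved the corresponding global results on minimal slopes. Given Theorem \ref{frob}, Theorem \ref{local} and the rational case of Theorem \ref{bundle}(ii)--(iv) are close to their work. Those papers rely on de Jong's reverse slope filtration. We use a compactness argument instead, which also works for irrational $c$. It is related to Colmez's compact lattices for the operator $\psi$ \cite{Co}. The recovery of unit root crystals from expansion coefficients is due to Katz \cite{Ka}, see also \cite{BV}.
\end{Rem}

\begin{Rem}
We do not treat $p=2$. We do not know whether Theorem \ref{poly} holds for irrational $c$, or whether the factor $b_0$ in Theorem \ref{hyper} can always be removed. For reducible $V(c)$, only Theorems \ref{frob} and \ref{local} are asserted.
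\end{Rem}

\section{Proof of Theorem \ref{frob}}\label{s2}

\subsection{Components}

Every element $Z$ of $R^\dagger$, $E$ or $R_a$ has a unique decomposition
\begin{equation}\label{comp}
Z=\sum_{0\le i_1,\dots,i_n<p^j}z^i\si^j(Z_i),\qquad\text{and}\qquad\|Z\|=\max_i\|Z_i\|.
\end{equation}
The \emph{components} $Z_i$ lie in $R^\dagger$, $E$ or $R_{a^{p^j}}$, respectively. For $R_a$, this follows by completing the free module $O_L[z]$ over $O_L[z^{p^j}]$. For $R^\dagger$, see \eqref{contract} below.

\begin{lem}\label{descent}
Let $\omega$ be a matrix of $1$-forms over $R^\dagger$ with $\|\omega\|\le1$. Let $Z$ be a vector with $\|dZ-\si^{j*}(\omega)Z\|\le\epsilon$. Then $\|Z_i\|\le p^j\epsilon$ for $i\ne0$, and $\|dZ_0-\omega Z_0\|\le p^j\epsilon$.
\end{lem}

\begin{proof}
Let $\nabla'=d-\omega$. The contraction of $dZ-\si^{j*}(\omega)Z$ with $z_k\der/\der z_k$ has components $i_kZ_i+p^jz_k\nabla'_kZ_i$. If $i_k\ne0$, then $|i_k|>|p^j|$, so the first term dominates. Both claims follow.
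\end{proof}

\subsection{Shifts of the parameter}

\begin{lem}\label{irr}
If $c$ is not resonant, then $V(c)$ is irreducible.
\end{lem}

\begin{proof}
Restrict to a generic line. We get a Fuchsian system whose residues are, up to a common sign, the $c\,\Om_{ij}$ and the scalar $-c\sum\Om_{ij}$. A subconnection extends to a subbundle of the trivial bundle on $\mathbb P^1$. By the residue theorem its degree is $mc$, with $m\in\Z$ and $|m|\le m_0$. So the degree is zero and the subbundle is constant. Its fiber is stable under all $\Om_{ij}$.
\end{proof}

The periodicity in the next lemma is known, see \cite{EV}.

\begin{lem}\label{shift}
For every even integer $e$ there are a summand $V^e$ of $\Sing$, with $\dim V^e=\dim V$, and a matrix $D(c,z)$ over $K[c][z,\Delta^{-1}]$ which is a nonzero morphism $V^e(c)\to V(c+e)$ for every $c$. It is an isomorphism if one of the two connections is irreducible. There is also an integer $d>0$ such that $V(c)\simeq V(c+d)$ for all but finitely many $c$.
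\end{lem}

\begin{proof}
Let $c$ be a transcendental complex number. By the Drinfeld--Kohno theorem \cite[Theorem 8.6.4]{EFK}, the monodromy of $\Sing(c)$ is given by the $R$-matrices of $U_q(\mathfrak g)$, $q=e^{-\pi\sqrt{-1}c}$. With our normalization of $\Om_{ij}$, only integer powers of $q$ occur. So the monodromies of $\Sing(c)$ and $\Sing(c+e)$ are isomorphic.

By Lemma \ref{irr} and regularity of the singularities, $V(c+e)\simeq V^e(c)$ algebraically, for some summand $V^e$. An isomorphism is a nonzero solution of linear equations defined over $k(c)$, where $k\subset K$ is a number field. So it can be chosen over $k(c)$. Clear denominators in $c$ and remove common factors. The last claim follows because there are finitely many summands, so that $V^e\simeq V^{e'}$ for some $e\ne e'$.
\end{proof}

\subsection{A normal form}

\begin{lem}\label{normal}
There are $N_{ij}(y)\in\End V\ox K\langle y\rangle$ and an invertible $G\in\End V\ox R^\dagger\langle y\rangle$ such that $G|_{y=0}=1$, $N_{ij}(0)=0$, and
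\begin{equation}\label{G}
dG=NG-y\,G\,\si^*\Om,\qquad N=\sum_{i<j}N_{ij}\,d\log(z_i-z_j).
\end{equation}
\end{lem}

\begin{proof}
We form the crystalline Frobenius pull-back with $y$ as a parameter. Let $\bar S/\Z_p$ be the wonderful compactification of $S$. It is an iterated blow-up of $\mathbb P^n$, with a relative normal crossings boundary. We have $H^1(\bar S_{\mathbb F_p},\mc O)=0$, and the global logarithmic $1$-forms are spanned by the $d\log(z_i-z_j)$. The operator $d-y\Om$ is a logarithmic connection on $V^\circ\ox\mc O_{\bar S}$ over $O\langle y\rangle$.

Cover the formal completion of $\bar S$ by affine charts with logarithmic Frobenius lifts. The pull-backs of the connection by two lifts $\si_1,\si_2$ are identified by Taylor's formula. In logarithmic coordinates $x_k$ it reads
\[
\sum_{m}\prod_k(\xi_k-1)^{m_k}\binom{\nabla_{x_k\der/\der x_k}}{m_k},\qquad\xi_k=\si_1^*x_k/\si_2^*x_k .
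\]
The series converges for $|y|\le1$ wherever $|\xi_k-1|\le|p|^{2/3}$. Since $\xi_k\equiv1\pmod p$ and $p$ is odd, its sum is $\equiv1\pmod p$.

So the pull-backs glue to a bundle with a logarithmic connection on the formal completion of $\bar S$ over $O\langle y\rangle$. The bundle is trivial modulo $p$. Hence it is trivial, by the vanishing of $H^1$. In a trivialization the connection is $d-N$, with $N$ as stated.

On $S$, the map $\si$ is one more Frobenius lift, and Taylor's formula gives a matrix $G$ satisfying \eqref{G}. The inequalities $|\xi_k-1|\le|p|^{2/3}$ comparing $\si$ with the local lifts persist on a strict neighborhood of the tube of $S$. So $G^{\pm1}$ are overconvergent. At $y=0$ all connections are trivial and $G$ is constant. We normalize it to be $1$.
\end{proof}

\subsection{Proof of part (i)}

We use the following standard fact. Let $\mc A^\bullet$ be the algebra generated by the relative forms $d\log(t_\nu-z_i)$ and $d\log(t_\nu-t_{\nu'})$. The inclusion of $R^\dagger\ox\mc A^\bullet$ into the relative overconvergent de Rham complex of the space of distinct points $(t,z)$ over $S$ is a quasi-isomorphism. Indeed, this space is a tower of affine lines with disjoint sections removed, and at each step one uses partial fractions and termwise integration. In the same way, the forms $d\log(z_i-z_j)$ are linearly independent modulo $dR^\dagger$.

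The form $\si^*\Om-p\Om$ lies in $\End V\ox dR^\dagger$. So the terms of order $y$ in \eqref{G} show that
\begin{equation}\label{first}
N_{ij}(y)=py\,\Om_{ij}+O(y^2).
\end{equation}

Let $\theta=d_t\log F$, and let $H$ be the dual of $\mc A^r/\theta\wedge\mc A^{r-1}$. The Gauss--Manin equations for the integrals $\int F^y\eta$, $\eta\in\mc A^r$, have the form \eqref{KZ}, with constant operators $\Om^H_{ij}$ on $H$ \cite{SV1}. The map $u\mapsto uW\,dt_1\cdots dt_r$ from $V^*$ to $H^*$ is injective, see \cite{Lo,BBM} and \cite[Appendix]{BFM}. Thus $V$ is a quotient of $H$, compatibly with the operators.

Now regard $y$ as a formal variable. Twist the relative overconvergent de Rham complex by $y\theta$, and complete it $y$-adically. The inclusion of $(R^\dagger[[y]]\ox\mc A^\bullet,\,y\theta\wedge)$ is a quasi-isomorphism, since it is one modulo $y$. Extend $\si$ by $t_\nu\mapsto t_\nu^p$. The map
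\[
\eta\mapsto\exp\big(y\log(\si F/F^p)\big)\,\si^*\eta
\]
sends the complex twisted by $y\theta$ to the complex twisted by $py\theta$. It is defined on absolute forms, so it respects the Gauss--Manin connections. Modulo $y$ it acts on the classes of $\mc A^k$ by $p^k$. Hence its linearization is a quasi-isomorphism. In top degree we obtain $\si^*H(y)\simeq H(py)$ over $R^\dagger((y))$.

Compose with the projection $H\to V$ and with $G$. This gives a nonzero matrix $g_1$ over $R^\dagger((y))$ with
\[
dg_1=Ng_1-py\,g_1\Om^H .
\]
The right-hand side raises the order in $y$. By induction, the differential of each coefficient of $g_1$ is a constant combination of the $d\log(z_i-z_j)$, and therefore vanishes. So $g_1$ does not depend on $z$, and it intertwines $\Om^H_{ij}$ with $\tilde N_{ij}:=N_{ij}/(py)$.

By \eqref{first}, the tuple $(\tilde N_{ij})$ is irreducible over $K((y))$. So it is isomorphic, over an algebraic closure, to a composition factor of $H$. Hence the traces of all words in the $\tilde N_{ij}$ are constant, and they equal the traces of the same words in the $\Om_{ij}$. Therefore $(\tilde N_{ij})$ is conjugate to the irreducible tuple $(\Om_{ij})$, both generically and at every $y$.

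Choose a solution $g(y)$ of $g\tilde N_{ij}=\Om_{ij}g$ over the principal ideal domain $K\langle y\rangle$, with coprime entries. By Schur's lemma it is invertible at every $y$. Put $A^0=gG$.\qed

\subsection{Proof of part (ii)}

We may assume $c\ne0$. Choose $f$, and then a large $j$, such that $(p^{j+f}-p^j)c\in d\Z$ and none of the finitely many exceptional values in Lemma \ref{shift} lies between $p^jc$ and $p^{j+f}c$. Then
\[
\si^{(j+f)*}V(c)\simeq V(p^{j+f}c)\simeq V(p^jc)\simeq\si^{j*}V(c).
\]
Apply Lemma \ref{descent}, with $\epsilon=0$, to this isomorphism and its inverse. It shows that the isomorphism has the form $\si^j(\Psi)$ with $\Psi$ as required.\qed

\section{Proof of Theorem \ref{local}}\label{s3}

\subsection{Compactness}

We have $\Delta^p=\si\Delta+p\Delta_1$, with $\deg\Delta_1\le p\deg\Delta$. Expand $\Delta^{-pm}$ in powers of $p\Delta_1/\si\Delta$. This shows that the components of an element of $\mc P_{pm}$ lie in $\mc L(m,1)$. Therefore, for $j=1$ in \eqref{comp},
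\begin{equation}\label{contract}
Z\in\mc L(\alpha,\beta)\ \Longrightarrow\ Z_i\in\mc L(\lceil\alpha/p\rceil,\beta).
\end{equation}
Also $\mc L(\alpha,\beta)\mc L(\alpha',\beta)\subset\mc L(\alpha+\alpha',\beta)$. If $Z\in\mc L(\alpha,\beta)$ and $\|Z\|\le|\pi|^w$, then $\pi^{-w}Z\in\mc L(\alpha+\beta w,\beta)$.

\begin{lem}\label{compact}
Let $A_0,A_1,\dots$ be matrices over $\mc L(\alpha_*,\beta)$, and put $P_j=A_0\,\si(A_1)\cdots\si^{j-1}(A_{j-1})$. Let $u$ be a row over $\mc L(\alpha_0,\beta)$ with $\|u\|=1$. Suppose that $\|uP_{j+1}\|\ge|\pi|^{w_j}\|uP_j\|$ for integers $w_j\ge0$. Write
\[
uP_j=\pi^{m_j}\sum_iz^i\si^j(u_{j,i}),\qquad\max_i\|u_{j,i}\|=1 .
\]
Then the entries of the $u_{j,i}$ lie in $\mc L(\alpha_j,\beta)$, where
\[
\alpha_j\le\alpha_0\,p^{-j}+\sum_{k=0}^{j-1}p^{-k}\,(\alpha_*+1+\beta w_{j-1-k}).
\]
\end{lem}

\begin{proof}
The rows $u_{j+1,i}$ are the components of the rows $u_{j,i'}A_j$, divided by $\pi^{m_{j+1}-m_j}$. We have $0\le m_{j+1}-m_j\le w_j$. So we may take $\alpha_{j+1}=\lceil(\alpha_j+\alpha_*)/p\rceil+\beta w_j$.
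\end{proof}

If the $w_j$ are bounded, the normalized components $u_{j,i}$ thus remain in a compact set. The lemma also applies to $\si^f$ in place of $\si$: insert identity matrices.

\subsection{Cyclic vectors}

The dual connection on covectors is defined by $d(uX)=(\nabla u)X+u\nabla X$. For a multi-index $k$ we write $\nabla^ku$ for the iterated derivative.

\begin{lem}\label{cyclic}
Let $b\in\Q\cap\Z_p$ and let $V(b)$ be irreducible. For every nonzero $u\in V^*\ox R^\dagger$, the covectors $\nabla^ku$ span $V^*\ox E$.
\end{lem}

\begin{proof}
After enlarging $K$, choose a line over $O$ on which $u$ does not vanish identically, and which meets the diagonals and the hyperplane at infinity in points that are distinct modulo $\pi$. By Zariski's theorem on fundamental groups, the restriction of $V(b)$ to the line is irreducible. The derivatives of $u$ along the line generate a nonzero subconnection $M$ over a strict neighborhood of the complement to the singular residue discs. It suffices to show that $M$ is algebraic.

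By Theorem \ref{frob}(ii) and Dwork's trick, the solutions at a generic point converge on the open unit disc. Each singular residue disc contains one singularity, say $x=0$. It is regular, with exponents in $\Q\cap\Z_p$. Christol's transfer theorem \cite{Ch}, \cite[Theorem 13.7.1]{Ke} now applies. It gives a gauge transformation, invertible on the punctured open disc and meromorphic at $0$, which brings the connection to the form $d+C\,dx/x$. Here $C$ is constant, with rational eigenvalues no two of which differ by a nonzero integer.

Over the Robba ring, the subconnections of $d+C\,dx/x$ are given by the $C$-stable constant subspaces. So $M$ extends over each singular disc as a subbundle of the trivial bundle. By rigid GAGA it is algebraic.
\end{proof}

In particular, an irreducible $V(b)$ has no nonzero proper subconnection over $R^\dagger$.

\subsection{End of the proof}

Finite $R^\dagger$-modules with a connection are projective. So every subcrystal $M$ is the image of a projector $\Pi$ over $R^\dagger$, and $\Psi(\si^{f*}M)=M$.

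Let $v\in M_a^{\min}$, $\rho=\rho(M)$, and $J_k=\Pi\,\Psi(a)^{-k}v$. Then $J_k$ and $\nabla J_k$ are sections of $M$ of norm $O(\rho^{-k})$. By the Dieudonn\'e--Manin theorem, $\|\Psi_k\si^{kf}(\Pi)\|=O(\rho^k)$. So the vectors $X_k=\Psi_k\si^{kf}(J_k)$ are bounded, and $X_k(a)=v$. Moreover $\nabla X_k\to0$, because $\si^{kf*}dz_i$ is divisible by $p^{kf}$. Hence the $X_k$ converge coefficientwise to the solution with initial value $v$, and that solution is bounded.

Conversely, the operator $\varphi(I)=\Psi\si^f(I)$ preserves the space of bounded solutions. It acts on their initial values as $\Psi(a)$. Let $I_1,\dots,I_l$ be a basis of the part of this space on which the eigenvalues have a given absolute value $\rho$. Put
\[
\mc N=\{u\in V^*\ox R^\dagger:\ uI_1=\dots=uI_l=0\}.
\]
This module is $\nabla$-stable. If $u\in\mc N$, then $u\Psi\si^f(I_\nu)=0$, so by \eqref{comp} all components of $u\Psi$ lie in $\mc N$. Hence the annihilator $M$ of $\mc N$ is a subcrystal, and the $I_\nu$ are sections of $M$. It remains to show that $\rho(M)\le\rho$. The opposite inequality holds because $\rho$ is the absolute value of an eigenvalue on $M_a$.

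Let $\Pi$ be a projector onto $M$, and put $A=\Psi\si^f(\Pi)$. Then
\[
P_k:=A\,\si^f(A)\cdots\si^{(k-1)f}(A)=\Psi_k\,\si^{kf}(\Pi),\qquad P_k=P_{k+1}\,\si^{kf}(\Psi^{-1}\Pi).
\]
So Lemma \ref{compact} applies, after rescaling, to each nonzero row $u$ of $\Pi$, with bounded $w_j$. The components of $uP_k$ of maximal norm, once normalized, lie in a compact set
\[
\{u'\text{ over }\mc L(\alpha,\beta):\ \|u'\|=1,\ u'\Pi=u'\}.
\]
This set does not meet $\mc N$. So the continuous function $\max_\nu\|u'I_\nu\|$ is at least some $\delta>0$ on it. By \eqref{comp},
\[
\delta\,\|uP_k\|\le\max_\nu\|uP_k\,\si^{kf}(I_\nu)\|=\max_\nu\|u\,\varphi^k(I_\nu)\|=O(\rho^k).
\]
Since $\Pi P_k=P_k$, this gives $\rho(M)\le\rho$. The second assertion of the theorem follows from Lemma \ref{cyclic}.\qed

\section{Proof of Theorem \ref{bundle}}\label{s4}

\subsection{The chain of Frobenius matrices}\label{chain}

Put $V_0=V$ and $c_0=c$. Define recursively
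\[
c_j=e_j+pc_{j+1},\qquad e_j\in\{0,2,\dots,2p-2\},\qquad V_{j+1}=V_j^{e_j}.
\]
The number $c_j$ differs from the $j$-th tail of $c$ by $0$ or $1$. Theorem \ref{frob} and Lemma \ref{shift} give morphisms
\[
A_j=D(pc_{j+1})\,A^0(c_{j+1}):\ \si^*V_{j+1}(c_{j+1})\to V_j(c_j).
\]
They are the values at $y=c_{j+1}$ of finitely many matrices over $R^\dagger\langle y\rangle$. Rescale these matrices so that their entries lie in the $O\langle y\rangle$-version of a fixed $\mc L(\alpha_*,\beta)$. Put
\[
P_j=A_0\,\si(A_1)\cdots\si^{j-1}(A_{j-1}):\ \si^{j*}V_j(c_j)\to V(c).
\]
The columns $X$ of $P_j$ satisfy $\|\nabla X\|\le|p^j|\,\|P_j\|$. In particular, approximate solutions exist.

\begin{lem}\label{w}
All $A_j$ are invertible. Let $w_j\ge0$ be minimal with $\|A_j^{-1}\|\le|\pi|^{-w_j}$.

In case {\rm(a)}, the pairs $(V_j,c_j)$ form a finite set, and all $V_j(c_j)$ are irreducible. In particular, the $w_j$ are bounded.

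In case {\rm(b)}, there are an infinite set $\mc J$, a summand $V_\infty$, a nonresonant rational $b$, and a constant $C$ with the following properties. Along $\mc J$ we have $V_j=V_\infty$ and $c_j\to b$. For $j\in\mc J$ and $0\le k<j$ we have $w_{j-1-k}\le C(k+1)$.
\end{lem}

\begin{proof}
(a) The $c_j$ are rational numbers of bounded size and bounded denominator. If $V_j(c_j)$ is irreducible, then $A_j$ is invertible by Lemma \ref{shift}. Then $V_{j+1}(c_{j+1})$ is irreducible as well: the pull-back of a proper subconnection would contradict Lemma \ref{cyclic}.

(b) By Lemmas \ref{irr} and \ref{shift}, $\det D(py,z)$ is a monomial in the $z_i-z_j$ times a polynomial in $y$ whose roots in $\Z_p$ are resonant. Let $\Sigma$ be the union of the orbits of these roots under the map $c_j\mapsto c_{j+1}$. It is a finite set of resonant numbers. Since $c$ is irrational, all $A_j$ are invertible, and
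\[
w_j=O\big(1-\log\operatorname{dist}(c_{j+1},\Sigma)\big).
\]
Admissibility gives $\mc J$ and $b$, and $b\notin\Sigma$. So $\operatorname{dist}(c_j,\Sigma)\ge\eta>0$ for $j\in\mc J$. The map $c_j\mapsto c_{j+1}$ preserves $\Sigma$ and expands distances by at most $p$. Hence $\operatorname{dist}(c_{j-k},\Sigma)\ge\eta p^{-k}$.
\end{proof}

In case (a), let $\mc J$ be the set of all nonnegative integers.

\subsection{The main estimate}

\begin{prop}\label{key}
There is $\delta>0$ such that the following holds for every nonzero $u\in V^*\ox K[z]$, all sufficiently large $j\in\mc J$, and all points $a$. If $X\in V_j\ox R_{a^{p^j}}$ satisfies $\|\nabla X\|<\delta\|X\|$ for the connection $V_j(c_j)$, then
\[
\delta\,\|uP_j\|\,\|X\|\le\|uP_j\,\si^j(X)\|\le\|uP_j\|\,\|X\| .
\]
\end{prop}

\begin{proof}
The upper bound is clear. By Lemmas \ref{compact} and \ref{w}, there is $\alpha$, independent of $u$, such that the normalized components of $uP_j$ have entries in $\mc L(\alpha,\beta)$ for large $j\in\mc J$. Let $\mc K$ be the compact set of rows over $\mc L(\alpha,\beta)$ of norm $1$. By \eqref{comp}, it suffices to prove that $\|u'X\|\ge\delta\|X\|$ for all $u'\in\mc K$.

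Consider first the connection $V_\infty(b)$ in case (b), or one of the finitely many $V_j(c_j)$ in case (a). By Lemma \ref{cyclic}, for each $u'\in\mc K$ some square matrix with rows $\nabla^ku'$ has nonzero determinant. The norm of this determinant is unchanged by small perturbations of $u'$ and of the parameter. So, by compactness, there is $\delta>0$ such that for all $u'\in\mc K$ and all large $j\in\mc J$, one such determinant for $V_j(c_j)$ has norm at least $\delta$.

All rows $\nabla^ku'$ have norm at most $1$. By induction on $k$,
\[
\|(\nabla^ku')X\|\le\max(\|u'X\|,\|\nabla X\|).
\]
Cramer's rule gives $\delta\|X\|\le\max(\|u'X\|,\|\nabla X\|)$. Since $\|\nabla X\|<\delta\|X\|$, the claim follows.
\end{proof}

\subsection{End of the proof}

Let $(X_s)$ be an approximate solution, and let $u\ne0$ be a polynomial covector. Fix a large $j\in\mc J$. By Lemma \ref{descent},
\[
X_s=P_j\,\si^j(Y_s)+o(1),\qquad\nabla Y_s\to0,
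\]
and the norms $\|Y_s\|$ are bounded above and away from zero. Apply Proposition \ref{key} to a basis of constant covectors. For large $s$ we get $1\le\|P_j\|\,\|Y_s\|\le\delta^{-1}$. Now apply it to $u$. For large $s$ we get
\[
\delta\,\frac{\|uP_j\|}{\|P_j\|}\le\|uX_s\|\le\delta^{-1}\frac{\|uP_j\|}{\|P_j\|}.
\]
These bounds do not depend on the approximate solution. Hence any two approximate solutions, possibly at different points, satisfy
\[
\limsup\|uX_s\|\le\delta^{-2}\limsup\|uX'_s\|.
\]
By homogeneity and density, this holds for all $u\in V^*\ox E$. So the proper subspace $\{u:\ uX_s\to0\}$ does not depend on $(X_s)$. It is $\nabla$-stable. Let $\mc B$ be its annihilator. This proves (i).

After normalization, a nonzero bounded solution is a constant approximate solution. So it is a section of $\mc B$. Linearly independent solutions are independent over $E_a$, so there are at most $h$ of them.

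The function $n(u)=\limsup\|uX_s\|$ is a norm on $\mc B^*$. Since $\der^k/k!$ does not increase the Gauss norm, $n(\nabla^ku/k!)\le n(u)$. All norms on $\mc B^*$ are equivalent, so the covectors $\nabla^ku/k!$ are uniformly bounded on $\mc B$. Suppose that the coordinates of $a$ are algebraically independent modulo $p$. Then evaluation at $a$ is an isometric embedding $E\to L$. By Taylor's formula, every solution with initial value in $\mc B\ox_EL$ is bounded. This proves (iii).

Let $\mc B'\subset\mc B$ be a nonzero subconnection. For $a$ as above, take a nonzero solution with initial value in $\mc B'\ox_EL$. It is bounded, and it is a section of $\mc B'$. By (i), every covector that kills $\mc B'$ kills $\mc B$. This proves (ii).

Finally, let $c$ be rational. The columns $X$ of $\Psi_k$ satisfy $\|\nabla X\|\le|p^{kf}|\,\|\Psi_k\|$. By (i), $u\mc B=0$ if and only if $\|u\Psi_k\|/\|\Psi_k\|\to0$. By the Dieudonn\'e--Manin theorem, this means that $u$ kills the minimal slope part. This proves (iv).\qed

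\section{Proof of Theorem \ref{hyper}}\label{s5}

\subsection{The modules $\mc W_s$ decrease}

Put $V_E^\circ=V^\circ\ox O_E$ and $\mc W_0=V_E^\circ$. We claim that for $j\ge\max(k,1)$, the coefficients of $\Phi_jW$ at the monomials $t^{\ell p^k-1}$ lie in $\mc W_k$. This is clear for $k=0$.

For $k\ge1$ we have $\Phi_j=\Phi_kG^{p^k}$, where $G$ is a polynomial over $\Z$. All partial derivatives of $G^{p^k}$ are divisible by $p^k$. So
\[
G^{p^k}=\sum_{i=0}^kp^{k-i}G_i(t^{p^i},z)
\]
with polynomials $G_i$ over $\Z$. The term $i=k$ contributes a combination of the $Q^{k,\ell'}$. By induction on $k$, a term $i<k$ contributes an element of $p^{k-i}\mc W_i\subset\mc W_k$. This proves the claim.

Taking $j=s+1$ and $k=s$, we get $Q^{s+1,\ell}\in\mc W_s$. Hence $\mc W_{s+1}\subset\mc W_s$.

\subsection{The limit}

Let $\mc W=\bigcap\mc W_s$. Since $O_E$ is a complete discrete valuation ring, Chevalley's lemma gives, for every $N$,
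\begin{equation}\label{chev}
\mc W_s\subset\mc W+p^NV_E^\circ\qquad\text{for large }s.
\end{equation}
By the hypothesis, $\mc W\ne0$. The defining generators $X$ of $\mc W_s$ satisfy $\nabla X\equiv0\pmod{p^s}$. So every sequence of generators with norms bounded away from zero is, after normalization, an approximate solution. Such sequences exist.

If $u\mc B=0$, then $u\mc W_s\to0$ by Theorem \ref{bundle}(i), so $u\mc W=0$. If $u\mc W=0$, then $u\mc W_s\to0$ by \eqref{chev}, so $u\mc B=0$. Hence $\mc W$ spans $\mc B$. This proves (i).

\subsection{The congruences}

Put $\mc B^\circ=\mc B\cap V_E^\circ$. Choose a projection $\pr:V_E^\circ\to\mc B^\circ$, and choose $e$ with $p^e\mc B^\circ\subset\mc W$. Let $N=m+e+1$, and take $s\ge N$ satisfying \eqref{chev}.

Then $\pr\mc W_s=\mc W$. So there are generators $X_1,\dots,X_h$ of $\mc W_s$ whose projections form a basis of $\mc W$, and $X_i\equiv\pr X_i\pmod{p^N}$. No basis vector of $\mc W$ is divisible by $p^e\pi$. Therefore $X_i=p^{s-s_i}Q^{s_i,\ell_i}$ with $s_i\ge s-e\ge m$.

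Choose covectors $u_i$ of norm at most $1$ such that $p^ev=\sum(u_iv)\pr X_i$ for $v\in\mc B$. By Theorem \ref{bundle}(iii),
\[
p^eI\equiv\sum(u_iI)X_i\pmod{p^N}.
\]
Applying $\nabla$ gives $\sum d(u_iI)\pr X_i\equiv0\pmod{p^N}$. Hence $d(u_iI)\equiv0\pmod{p^m}$.

Choose a polynomial $g$ of norm $1$ such that all $gu_i$ are polynomial modulo $p^m$. Put $b_0=g^{p^m}$, and let $u_i'\equiv b_0u_i\pmod{p^m}$ be polynomial covectors. The series $b_i=p^{s-s_i}u_i'I$ satisfy (ii).\qed

\section{Proof of Theorem \ref{poly}}\label{s6}

\subsection{Integer values of the parameter}

The next statement was proved in \cite{FV} for vector representations of $\mathfrak{gl}_N$, and in \cite{BFM} for all representations of $\mathfrak{sl}_N$. For other Lie algebras it would follow from a conjecture in \cite{BFM}. We give a direct proof.

\begin{prop}\label{integer}
For every integer $N$, the connection $\Sing(N)$ has trivial monodromy. For $N\ge0$, all its solutions are polynomials.
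\end{prop}

\begin{proof}
The connections $\Sing(N)$ and $\Sing(-N)$ are dual, so let $N>0$. We first show that all Weyl modules over $\hat{\mathfrak g}$ are irreducible at the shifted level $\kappa=-1/N$. This is a computation with Jantzen's sum formula, whose derivation we recall.

Let $\mathfrak u=t^{-1}\mathfrak g[t^{-1}]$, and let $M=U(\mathfrak u)\ox L_\lambda$ be a Weyl module, graded by depth. The differential of the complex $\Lambda^\bullet\mathfrak u\ox M$ does not depend on $\kappa$, and the complex is exact in positive depth. Equip it with the contravariant form. Kostant's Laplacian acts on the $L_{\lambda'}$-isotypic part of depth $k$ by the scalar
\[
l=\tfrac12\big(|\lambda+\rho|^2-|\lambda'+\rho|^2\big)+\kappa k,
\]
where $\rho$ is the Weyl vector. See \cite[Section 3.4]{Ku}; the identity is polynomial in $\kappa$, so it follows from the integrable case.

Let $d_i$ be the multiplicity of $L_{\lambda'}$ in degree $i$ and depth $k>0$. The alternating product of the determinants of the form on these multiplicity spaces is then a nonzero constant times $l$ to the power $-\sum(-1)^ii\,d_i$. By Weyl's formula, the generating function of these exponents is
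\[
\sum_{m,q\ge1}\ \sum_\gamma\chi(\lambda-m\gamma)\,x^{mq}.
\]
Here $\gamma$ runs over the weights of $\mathfrak g$, $\chi$ is the Weyl character, and $x$ records the depth. The determinants of the form on $M$ are recovered from the alternating products by induction on the depth. So it suffices to show that the terms with $l=0$ cancel.

For the term $(m,q,\gamma)$ we have
\[
l=m\big((\lambda+\rho,\gamma)-\tfrac12m(\gamma,\gamma)+\kappa q\big).
\]
At $\kappa=-1/N$ this vanishes exactly when $\gamma$ is a positive root, $0<m<m_\gamma:=\langle\lambda+\rho,\gamma^\vee\rangle$, and $q=\frac12N(\gamma,\gamma)(m_\gamma-m)$. This $q$ is always an integer. The involution $m\mapsto m_\gamma-m$ preserves the depth $mq$ and changes the sign of $\chi(\lambda-m\gamma)$. So the terms cancel, and $M$ is irreducible.

The construction of intertwining operators in \cite[Theorem 3.1.1]{EFK} uses only the irreducibility of Weyl modules. So these operators exist at our level, and their correlation functions give a basis of solutions \cite[Section 3.4]{EFK}. In the zone $|z_1-z_n|\gg\dots\gg|z_{n-1}-z_n|$, these solutions are monomials times power series, without logarithms. Hence the monodromy around $z_{n-1}=z_n$ is diagonalizable. The exponents of \eqref{KZ} are nonnegative integers, so this monodromy is trivial.

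Reordering the factors gives the same for every diagonal. Thus the solutions are rational functions without poles along the diagonals.
\end{proof}

\subsection{Perturbation of the chain}

The ``if'' part of the theorem is clear. For the converse we use the chain of Section \ref{chain} in case (a). Below, $C$ denotes constants depending only on $V$ and $c$.

Put $P_{i,j}=A_i\,\si(A_{i+1})\cdots\si^{j-i-1}(A_{j-1})$, so that $P_j=P_i\,\si^i(P_{i,j})$. We have
\begin{equation}\label{mult}
\|P_i\|\,\|P_{i,j}\|\le C\,\|P_j\|\qquad\text{for all }i\le j.
\end{equation}
If $i$ and $j-i$ are both large, this is Proposition \ref{key} applied to a column of $P_{i,j}$ of maximal norm. Otherwise it follows from the boundedness of the $A_i^{\pm1}$.

Fix a large integer $k$, and for large $s$ put $j=s-k$. Since $N_s\equiv c\pmod{p^s}$, the recursion $c_0'=N_s$, $c_i'=e_i+pc'_{i+1}$ defines integers $c_1',\dots,c_j'$. They satisfy
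\[
c_i'\equiv c_i\pmod{p^k},\qquad-2<c_j'<p^k .
\]
Evaluate at $y=c'_{i+1}$ the matrices that define the $A_i$. This gives morphisms $A_i'$ with $\|A_i'-A_i\|\le|p^k|$, and their products $P_i'$. For $l\le j$,
\[
P_l'-P_l=\sum_{i<l}P_i'\;\si^i(A_i'-A_i)\;\si^{i+1}(P_{i+1,l}).
\]
Suppose that $\|P_i'\|=\|P_i\|$ for $i<l$. Since $\|P_i\|\le C\|P_{i+1}\|$, inequality \eqref{mult} bounds every term by $C|p^k|\,\|P_l\|$. For large $k$ this implies $\|P_l'\|=\|P_l\|$. By induction,
\begin{equation}\label{pert}
\|P_j'-P_j\|\le C\,|p^k|\,\|P_j\| .
\end{equation}

\subsection{End of the proof}

Let $I$ be a bounded solution at $a$. By Lemma \ref{descent}, $I=P_j\si^j(Y)$ for a bounded solution $Y$ of $V_j(c_j)$. Put $v=Y(a^{p^j})$. By Proposition \ref{key},
\begin{equation}\label{init}
\|P_j\|\,\|v\|\le\delta^{-1}\|I\| .
\end{equation}
Let $Y'$ be the solution of $V_j(c_j')$ with $Y'(a^{p^j})=v$, and put
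\[
\Theta_sI=P_j'\,\si^j(Y').
\]
This is a solution of $V(N_s)$. By Proposition \ref{integer} it is a polynomial.

For fixed $k$ there are only finitely many connections $V_j(c_j')$. By the same proposition, each has a fundamental matrix that is invertible over $K[z,\Delta^{-1}]$. So $\|Y'\|\le C_k\|v\|$, with $C_k$ independent of $s$. Now \eqref{pert} and \eqref{init} give
\[
\|\Theta_sI\|\le C_k\,\delta^{-1}\|I\|,\qquad\|(\Theta_sI)(a)-I(a)\|\le C\,|p^k|\,\|I\| .
\]

Let $B\subset V\ox L$ be the space of initial values of bounded solutions, and let $\pr$ be a projection onto $B$. The norms $\|I\|$ and $\|I(a)\|$ are equivalent on $B$. So for a fixed large $k$, the operators $I(a)\mapsto\pr(\Theta_sI)(a)$ on $B$ are within $|p|$ of the identity. They are therefore invertible, with uniformly bounded inverses. Consequently, for a given bounded solution $I$ there are polynomial solutions $I_s$ of $V(N_s)$ with
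\[
\sup_s\|I_s\|\le C',\qquad\pr I_s(a)=I(a).
\]

It remains to show that $I_s(a)\to I(a)$. Let $\Gamma_m\subset V\ox L$ be the lattice of initial values of those solutions of $V(c)$ whose Taylor coefficients of order at most $m$ have norm at most $C'$. These lattices decrease, and their intersection lies in $B$. Since $N_s\to c$, for each $m$ we have $I_s(a)\in\Gamma_m$ for large $s$. By Chevalley's lemma, the distance from $I_s(a)$ to $B$ tends to zero. Hence $I_s(a)\to I(a)$.

The Taylor coefficients of a solution depend continuously on its initial value and on the parameter. So $I_s\to I$ coefficientwise. Theorem \ref{poly} is proved.\qed

\end{document}
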